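\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=(\roman*),itemsep=1pt}

\newcommand{\PM}{\textup{\textsc{\#Perfect Matching}}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\SV}{\mathscr{S}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\crs}{\operatorname{cr}}

\title{Pinching the Apices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Thilikos and Wiederrecht proved that perfect matchings can be counted in polynomial time in a minor-closed class that excludes some shallow vortex grid $\SV_t$, and that the problem is $\#\mathsf P$-hard in every other minor-closed class. The exponent of their algorithm grows with the number of apices in the Graph Minors Structure Theorem.

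We determine how many of these apices have to be deleted if the others may be identified to a single vertex. The answer is exactly a parameter $\kappa$ of the class, defined by grids with apices attached to their second row. From this structure theorem we obtain an algorithm with exponent $\kappa+O(1)$. On $\SV_t$-minor-free graphs it runs in time $f(t)\,n^{t+O(1)}$, and this exponent is optimal up to an additive constant unless Boolean formulas can be tested for satisfiability exponentially faster than by exhaustive search. We also refine the dichotomy to a trichotomy. With the excluded minor as the parameter, the problem is fixed-parameter tractable if $\kappa$ is bounded, $\#\mathsf W[1]$-hard if $\kappa$ is finite but unbounded, and $\#\mathsf P$-hard if $\kappa$ is infinite.
\end{abstract}

\section{Introduction}

The problem \PM{} asks how many perfect matchings a given graph has. The minor-closed classes on which it is solvable in polynomial time were identified by Thilikos and Wiederrecht~\cite{TW}. They pointed out that the degree of the polynomial has to depend on the class, and that their bound on it might be improvable. In this paper we find the structure responsible for this dependence.

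\subsection{Some history}

\PM{} is $\#\mathsf P$-complete in general~\cite{Val79} and polynomial on planar graphs~\cite{Kas}. Two extensions of the planar algorithm have an absolute constant as their exponent: the one to bounded Euler genus~\cite{GL,Tes}, and the one to graphs excluding a single-crossing minor~\cite{STW,Cur14,EV}. The situation is different for \emph{$k$-apex} graphs, which become planar after the deletion of $k$ vertices. Here brute force takes time $n^{k+O(1)}$, and Curticapean and Xia~\cite{CX15} proved $\#\mathsf W[1]$-hardness in the parameter $k$. Curticapean~\cite{Cur16} showed that fixed-parameter tractability returns if the neighbours of the apices lie on few faces. Later, Curticapean and Xia~\cite{CX22} proved $\#\mathsf P$-hardness on $K_8$-minor-free graphs.

The \emph{shallow vortex grid} $\SV_t$ is the product of a cycle on $4t$ vertices and a path on $t$ vertices, where the first cycle $u_1\dots u_{4t}$ receives the additional edges $u_{4i-3}u_{4i-1}$ and $u_{4i-2}u_{4i}$ for $1\le i\le t$. Let $\mathcal S$ be the class of all minors of shallow vortex grids. The dichotomy of~\cite{TW} says that \PM{} on $H$-minor-free graphs is polynomial if $H\in\mathcal S$ and $\#\mathsf P$-hard otherwise. For $H=\SV_t$ the exponent in~\cite{TW} is $2^{\mathrm{poly}(t)}$. It can be lowered to a polynomial in $t$ by the theorem of Gorsky, Seweryn, and Wiederrecht~\cite{GSW}, who bound the parameters of the Graph Minors Structure Theorem by $O(|H|^{2300})$.

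\subsection{Our main result}

\begin{definition}[Pinned grids]
For $k\ge1$ and $t\ge3$, the \emph{pinned grid} $\PP_{k,t}$ consists of a grid with $t$ rows and $kt$ columns and of $k$ further vertices $a_1,\dots,a_k$. The vertex $a_i$ is adjacent to the vertices of the \emph{second} row in the columns $(i-1)t+1,\dots,it$.

For a minor-closed class $\mathcal G$, let $\kappa(\mathcal G)$ be the supremum of the numbers $k$ such that $\PP_{k,t}\in\mathcal G$ for all $t$, or $0$ if there is no such $k$. We write $\kappa(H)$ for the value of $\kappa$ on the $H$-minor-free graphs.
\end{definition}

The value $\kappa(\mathcal G)$ is the minimum of $\kappa(H)$ over the excluded minors $H$ of $\mathcal G$, so it suffices to exclude one graph. In Lemma~\ref{lem:basic} we show that $\kappa(H)$ is finite exactly when $H\in\mathcal S$, that it is then $O(|H|)$, and that $\kappa(\SV_t)=t-1$ for $t\ge3$.

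\begin{theorem}\label{thm:alg}
There are a computable function $f$, an absolute constant $c_0$, and an algorithm that, given $H\in\mathcal S$ and an $H$-minor-free graph $G$ on $n$ vertices, counts the perfect matchings of $G$ in time $f(|H|)\,n^{\kappa(H)+c_0}$. Given integer edge weights $\mathbf w$ of absolute value at most $\omega$, it computes the generating function $\sum_M x^{\mathbf w(M)}$ of the perfect matchings in time $f(|H|)\,n^{\kappa(H)}(n+\omega)^{c_0}$.
\end{theorem}

Thus the exponent is $O(|H|)$ throughout the tractable side of the dichotomy, and it is $t+O(1)$ for $H=\SV_t$. It is an absolute constant for $H=K_{3,t}$, since $K_{3,t}$ is a minor of $\PP_{1,t}$. The next theorem shows that Theorem~\ref{thm:alg} captures every case in which the exponent can be kept bounded.

\begin{theorem}\label{thm:tri}
Let $\mathcal H$ be a recursively enumerable class of graphs. Consider \PM{} on inputs $(H,G)$, where $H\in\mathcal H$ and $G$ is $H$-minor-free, with parameter $|H|$.
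\begin{enumerate}
\item If $\kappa$ is bounded on $\mathcal H$, the problem is fixed-parameter tractable.
\item If $\kappa$ is finite but unbounded on $\mathcal H$, the problem is in $\mathsf{XP}$ and is $\#\mathsf W[1]$-hard.
\item Otherwise, the problem is $\#\mathsf P$-hard for some fixed $H\in\mathcal H$.
\end{enumerate}
\end{theorem}

Item (iii) and the membership in $\mathsf{XP}$ are due to~\cite{TW}. We next show that the coefficient of $\kappa$ in Theorem~\ref{thm:alg} is unlikely to be improvable.

\begin{theorem}\label{thm:sat}
Let $k\ge2$ and $0<\varepsilon<1$. If \PM{} on $k$-apex graphs can be solved in time $O(n^{k-\varepsilon})$, then the satisfying assignments of a Boolean formula with $\nu$ variables and size $s\ge\nu$ can be counted in time $2^{(1-\varepsilon/k)\nu}s^{O(1)}$.
\end{theorem}

All $(t-1)$-apex graphs are $\SV_t$-minor-free for $t\ge3$. So, unless formulas admit such an algorithm, the best exponent for $\SV_t$-minor-free graphs lies between $t-1$ and $t+O(1)$. The previous lower bound for $k$-apex graphs was $n^{\Omega(k/\log k)}$~\cite{CX15}. It assumed the counting Exponential Time Hypothesis, which recent preprints refute (see~\cite{Gas,MIT}). Our assumption is implied by the corresponding hypothesis for CNF formulas of unbounded width~\cite{CDL}, which remains open~\cite{MIT}.

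One might now expect every class to have exponent $\Theta(\kappa)$. This is false. The following theorem uses the recent preprint~\cite{Gas}, on which none of our other results depends.

\begin{theorem}\label{thm:sub}
For every $k\ge2$ there is a minor-closed class $\mathcal Q_k$ with $\kappa(\mathcal Q_k)=k$ on which \PM{} is solvable in polynomial time with exponent $O(k/\sqrt{\log k})$.
\end{theorem}

\subsection{Deleting apices and identifying them}

For a vertex set $U$, let $\partial U$ be the set of vertices outside $U$ that have a neighbour in $U$. Let $N$ be a set of vertices of a graph $G$, which we call \emph{nodes}. The components $K$ of $G-N$ are the \emph{flaps} of $N$, and the sets $\partial K$ are its \emph{attachment sets}. An attachment set of size three is a \emph{triple}. The \emph{torso} of $N$ is obtained from $G[N]$ by making every attachment set a clique. The \emph{skeleton} of $N$ is obtained from the torso by adding, for each triple $S$, one vertex $v_S$ with neighbourhood $S$. We call $N$ a \emph{$g$-frame} if all its attachment sets have size at most three and its skeleton has Euler genus at most $g$.

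\begin{definition}[Pinchings]
A \emph{$(k,c)$-pinching} of $B\subseteq V(G)$ is a pair $(R,Z)$ of disjoint subsets of $B$, with $|R|\le k$ and $|Z|\le c$, that has the following property. If we delete $R$ from $G$ and identify $Z$ to a single vertex $*$ (an isolated vertex if $Z=\emptyset$), then $(B\setminus(R\cup Z))\cup\{*\}$ is a $c$-frame of the resulting graph. A \emph{$(k,c)$-decomposition} of $G$ is a tree decomposition of adhesion at most $c$ with a $(k,c)$-pinching of every bag.
\end{definition}

Our main combinatorial result is an exact min--max theorem.

\begin{theorem}\label{thm:structure}
Let $\mathcal G$ be a minor-closed class and $k\ge0$. Then $\kappa(\mathcal G)\le k$ if and only if there is a $c$ such that every graph in $\mathcal G$ has a $(k,c)$-decomposition.
\end{theorem}

Dvo\v r\'ak and Thomas~\cite{DT} bounded the number of apices that have neighbours outside the vortices. That number does not control $\kappa$, because a pinned grid can be drawn with one shallow vortex and no apex. Vertex identification was used in a structure theorem for other excluded minors by Morelle, Protopapas, Thilikos, and Wiederrecht~\cite{MPTW}.

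\subsection{Our approach}

We start from the vortex-free structure of~\cite{TW}. For each apex we greedily collect neighbours that share no face and are each joined to a large grid by three paths. If this succeeds for $k$ apices, we find $\PP_{k,t}$. For the other apices, a bounded set of vertices pushes all their neighbours onto few faces or behind cuts of size two, and these apices can be identified. This step is modelled on the duality between face covers and rooted $K_{2,t}$-minors~\cite{BM,FKS}. We need a version for many sets of roots at once, in which the minor is linked to a given grid.

The algorithm treats the set $R$ by brute force and replaces the vertex $*$ by a parity gadget, extending an idea from~\cite{Val08,Cur16}. Both lower bounds exploit that a matched apex can change the sign of an edge drawn around its partner.

\section{Definitions and preliminary results}

Graphs are finite and simple unless stated otherwise, and \emph{genus} means Euler genus. We identify components with their vertex sets. An algorithm is \emph{efficient} if its running time is $n^{O(1)}$, with an absolute exponent, times a computable function of the parameters involved.

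\subsection{Tools from graph minors}

\paragraph{Surfaces.}
We use the following facts~\cite[Chapters 3--5]{MT}. A graph of genus $g$ on $n$ vertices has at most $3(n+g)$ edges and no $K_{3,2g+3}$-minor. Genus is additive over blocks. Hence at most $g$ non-planar subgraphs can be disjoint apart from one common vertex. Identifying two vertices raises the genus by at most two. Making the neighbours of a vertex of degree at most three a clique does not raise it. Embeddings of minimum genus can be found efficiently~\cite{Moh}.

The \emph{face-width} of an embedding is the least number of points in which a non-contractible closed curve meets the graph; it is infinite on the sphere. If an embedding in a surface of genus $g$ has face-width at most three, we can delete at most three vertices so that every remaining component has genus less than $g$. If the face-width is at least four, every triangle is contractible. If in addition the graph is 3-connected, then every face is bounded by an induced cycle. In this case the faces at a vertex $r$ form a closed disk with $r$ as its only inner vertex. The cycle bounding this disk is the \emph{rim} of $r$.

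\begin{proposition}[\cite{TW}]\label{prop:TW}
For every $s$ there are computable numbers $\alpha,g$ such that, for each $\SV_s$-minor-free graph, we can efficiently find a tree decomposition of adhesion at most $\alpha$ and a set of at most $\alpha$ apices in each bag with the following property. If we make the adhesion sets of a bag cliques and delete its apices, the bag induces a graph of genus at most $g$.
\end{proposition}

\begin{proposition}[Two Paths Theorem, see \cite{KTW}]\label{prop:two}
Let $s_1,s_2,t_1,t_2$ be distinct vertices of a graph that has no disjoint $s_1$--$t_1$ and $s_2$--$t_2$ paths. In polynomial time we can find a set of nodes containing them whose attachment sets have size at most three, and whose skeleton embeds in a disk with $s_1,s_2,t_1,t_2$ on the boundary in this order.
\end{proposition}

\paragraph{Havens.}
A \emph{haven} of order $\theta$ in $G$ assigns to each set $X$ of fewer than $\theta$ vertices a component $\beta(X)$ of $G-X$, so that $\beta(Y)\subseteq\beta(X)$ whenever $X\subseteq Y$. Algorithms access $\beta$ as an oracle. The graph $G-A$ inherits the haven $X\mapsto\beta(A\cup X)$. Directing each separation towards the component chosen by $\beta$ gives a tangle of order $\lfloor\theta/3\rfloor$. We may therefore state the following results in terms of havens.

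\begin{proposition}[{\cite{RST} and \cite[1.1 and 2.1]{MSW}}]\label{prop:grid}\leavevmode
\begin{enumerate}
\item For every $n$ there is a computable $\theta$ such that a graph with a haven $\beta$ of order $\theta$ has a minor model of the $n\times n$ grid with the following property. If $|Y|<n$, then every row of the model that avoids $Y$ lies in $\beta(Y)$.
\item Let $h\ge p\ge1$ and $n>p(h+2p)$. Consider a model of the $n\times n$ grid and a set $X$ of $p$ vertices that cannot be separated from any row by fewer than $p$ vertices. Then the model of some $h\times h$ subgrid can be enlarged, changing only $p$ branch sets on one of its sides, so that each of these contains a vertex of $X$.
\end{enumerate}
\end{proposition}

A set $N$ of nodes is \emph{central} if $\beta(X)$ meets $N$ for all $X\subseteq N$ with $|X|<\theta$. Equivalently, no flap $K$ with $|\partial K|<\theta$ equals $\beta(\partial K)$. In this case $|N|\ge\theta$, and the torso of $N$ inherits the haven $X\mapsto\beta(X)\cap N$. We record two observations.

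First, let $N'\subseteq N$. The flaps of $N'$ in $G$ are of two kinds. Those that avoid $N$ are flaps of $N$. Those that meet $N$ correspond to the flaps of $N'$ in the torso of $N$, and have the same attachment sets. So the torso of $N'$ is the same whether it is taken in $G$ or in the torso of $N$, and centrality is transitive.

Second, if $N$ is central and its attachment sets have size at most three, then $\beta(X)$ meets $N$ for \emph{every} set $X$ with $|X|<\theta-3$. Otherwise $\beta(X)$ lies in a flap $K$, so $\beta(X\cup\partial K)\subseteq K$, and hence $\beta(\partial K)=K$.

\begin{lemma}\label{lem:core}
In a graph with a haven of order at least six, we can find in polynomial time a central set $N$, called a \emph{core}, whose torso is 3-connected and whose attachment sets have size at most two. It satisfies $N\subseteq D\cup\beta(D)$ for every set $D$ of at most two vertices.
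\end{lemma}

\begin{proof}
Start with all vertices. While the torso is disconnected by a set $X$ of at most two vertices, replace $N$ by $X\cup(\beta(X)\cap N)$. By the first observation this gives the required set. The graph contains a subdivision of the final torso with branch vertices $N$. By 3-connectivity, $N\setminus D$ lies in one component of $G-D$, and this is $\beta(D)$ by the second observation.
\end{proof}

\subsection{Minors of pinned grids}

A graph is \emph{$k$-pinned} if it has independent vertices $a_1,\dots,a_k$ such that the rest of the graph embeds in an open disk as follows. For each edge $a_iv$ there is a curve, its \emph{pin}, from $v$ to the boundary. The pins are disjoint. Each pin crosses at most one edge, once, and otherwise meets the graph only in $v$. For each $i$, the pins of $a_i$ end consecutively on the boundary. The graph $\PP_{k,t}$ is $k$-pinned.

\begin{lemma}\label{lem:pinned}
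Every $k$-pinned graph is a minor of $\PP_{k,t}$ for some $t$.
\end{lemma}

\begin{proof}
Where the pin of $v$ crosses an edge, subdivide that edge by vertices $w',w''$ just before and after the pin, and delete $w'w''$. Cut the disk along all pins. We obtain a graph embedded in a disk with all pinned vertices on the boundary, where each $w',v,w''$ appear consecutively. Approximating this embedding in a fine grid gives a minor model in the rows $2,\dots,t$ of $\PP_{k,t}$ in which the branch sets of the boundary vertices meet the second row in their boundary order. By duplicating columns we ensure that each pinned vertex meets it in a neighbour of its own $a_i$. The edges $w'w''$ are restored through the first row.
\end{proof}

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item Every pinned grid belongs to $\mathcal S$, and $\kappa(H)<\infty$ if and only if $H\in\mathcal S$.
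\item For $t\ge3$, all $(t-1)$-apex graphs are $\SV_t$-minor-free, and $\kappa(\SV_t)=t-1$.
\item For $H\in\mathcal S$, the number $\kappa(H)$ is computable and is $O(|H|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard the cycles of a large shallow vortex grid as rows, with the crosses in row one, and divide the columns into blocks of eight. The two patterns
\begin{gather*}
(1,1),(1,3),(2,3),(2,4),(2,5),(2,6),(1,6),(1,8),\\
(2,1),(2,2),(1,2),(1,4),(1,5),(1,7),(2,7),(2,8)
\end{gather*}
repeat to give two disjoint paths, both adjacent to row three in every block. Contract the first path and the rows $3,4,\dots$ within each block, and contract the second path over groups of $t$ blocks. This gives $\PP_{k,t}$.

Call a drawing in the plane \emph{outer} if all its crossings are incident with the outer face. A graph with an outer drawing with $p$ crossings has a $p$-pinned subdivision. Indeed, at the $i$th crossing we replace a short piece of one edge by a path $va_iv'$, and we run the two pins side by side through the outer face. The graph $\SV_t$ has an outer drawing with $t$ crossings, so $\kappa(\SV_t)\le t-1$. This proves (i), and it shows that every graph with an outer drawing is in $\mathcal S$.

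The four columns of each cross of $\SV_t$ contain a $K_5$-minor. Its branch sets are $\{(1,2)\}$, $\{(1,3)\}$, $\{(2,2),(2,3)\}$, $\{(1,1),(2,1),(3,1),(3,2)\}$, and the mirror image of the last one. So $\SV_t$ is not a minor of any $(t-1)$-apex graph, and in particular not of any $\PP_{t-1,t'}$. This proves (ii).

For (iii), recall that the graphs in $\mathcal S$ are $K_8$-minor-free~\cite{CX22,TW} and so have linearly many edges. A minimal model of $H$ in a shallow vortex grid is a subdivision of a graph $H'$ with $O(|H|)$ edges. Take an outer drawing of $H'$ with the fewest crossings, allowing edges to cross themselves. Cutting off a loop of an edge, or exchanging the arcs of two edges between two common crossings, reduces the number of crossings and keeps the drawing outer. Hence no edge crosses itself and no two edges cross twice.

The number of crossings is therefore the number of edges of the graph on $E(H')$ in which crossing edges are adjacent. This graph is a minor of a graph with an outer drawing: beside each crossing, join the two edges by a short new edge, leaving an outer corner untouched. So it is in $\mathcal S$ and has $O(|H|)$ edges. Thus $\kappa(H)=O(|H|)$.

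Finally, suppressing vertices of degree two in a minimal model of $H$ in $\PP_{k,t}$, other than the $a_i$ and their neighbours, leaves a $k$-pinned graph on $O(|H|+k)$ vertices. By Lemma~\ref{lem:pinned}, a finite search decides whether $\kappa(H)<k$.
\end{proof}

\section{Combinatorial results}

In this section we prove Theorem~\ref{thm:structure}. The decomposition is built in the first five subsections, and the last one proves the converse.

\subsection{Guarding a free set}

Fix a haven $\beta$. A set $Y$ \emph{guards} $U$ if $U\cap\beta(Y)=\emptyset$. A set $X$ is \emph{free} if it has no guard with fewer than $|X|$ vertices. Subsets of free sets are free. Every vertex of a minimum guard $Y$ has a neighbour in $\beta(Y)$, since otherwise it could be dropped from $Y$. The next lemma is a variant of the pushing argument for important separators~\cite[Chapter 8]{book}.

\begin{lemma}\label{lem:guard}
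Let $X$ be free, $d\in\{1,2\}$, and $q=|X|+d$, and let $\beta$ have order greater than $3q^3+2$. We can efficiently find a set $Y$ of at most $3q^3$ vertices such that, for every set $U$ and every $r\in U\cap\beta(Y)$, one of the following holds.
\begin{enumerate}
\item There is $U'\subseteq U\setminus X$ with $r\in U'$ and $|U'|=d+1$ such that $X\cup U'$ is free.
\item There is a set $D$ of at most $d$ vertices such that $Y\cup D$ guards $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho(T)$ be the least size of a guard of $T$, or infinity if there is none. If $\rho(T)\le q$, choose a minimum guard $Y_T$ for which $Q=\beta(Y_T)$ is minimal.

Let $F$ be any guard of $T$ with $|F|\le q$, and put $P=\beta(F)$. The sets $\partial(P\cup Q)$ and $\partial(P\cap Q)$ lie in $F\cup Y_T$, and $\beta(F\cup Y_T)\subseteq P\cap Q$. Hence $\beta(\partial(P\cup Q))\subseteq P\cup Q$ and $\beta(\partial(P\cap Q))\subseteq P\cap Q$. In particular $\partial(P\cup Q)$ guards $T$ and has at least $|Y_T|$ vertices. By submodularity of $|\partial(\cdot)|$, the set $F'=\partial(P\cap Q)$ satisfies
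\begin{equation}\label{eq:uncross}
|F'|\le|F|\qquad\text{and}\qquad\beta(F')\subseteq\beta(F)\cap\beta(Y_T).
\end{equation}
The minimality of $Q$ now gives
\begin{equation}\label{eq:rank}
\rho(T\cup\{v\})=\rho(T)+1\quad\text{if and only if}\quad v\in\beta(Y_T).
\end{equation}

For $y\in Y_T$, let $T_y$ consist of $T$, $y$, and the neighbours of $y$. By \eqref{eq:rank}, $\rho(T_y)>\rho(T)$. Define $Y(T)=\emptyset$ if $\rho(T)>q$, and otherwise
\[
Y(T)=Y_T\cup\bigcup_{y\in Y_T}Y(T_y).
\]
We claim that, for each guard $F$ of $T$ with $|F|\le q$, there is a set $F^*$ with $\beta(F^*)\subseteq\beta(F)$ and $|F^*\setminus Y(T)|\le q-\rho(T)$. Take $F'$ from \eqref{eq:uncross}. If $Y_T\subseteq F'$, then $F^*=F'$ works. Otherwise some $y\in Y_T$ lies neither in $F'$ nor in $\beta(F')$. Then $F'$ guards $T_y$, and the claim follows by downward induction on $\rho(T)$.

Put $Y=Y(X)$, so that $|Y|\le q+q^2+q^3$. If $\rho(X\cup U)\le q$, the claim gives (ii). Suppose $\rho(X\cup U)>q$. By \eqref{eq:rank}, the set $T=X\cup\{r\}$ is free. As long as $|T|\le q$, the set $Y_T$ does not guard $U$, so \eqref{eq:rank} lets us add a vertex of $U$ to $T$ and keep it free. This gives (i).

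To decide whether $\rho(T)\le p$ for $p\le q$, list the maximal connected sets $P$ that avoid $T$ and have $|\partial P|\le p$, and test whether $\beta(\partial P)=P$ for one of them. There are at most $4^pn$ such sets, and the enumeration of important separators lists them efficiently~\cite{book}. Then \eqref{eq:rank} determines $\beta(Y_T)$, and $Y_T$ is its neighbourhood.
\end{proof}

\subsection{Preparing the surface}

The \emph{cell} of a triple $S$ consists of $S$, the flaps with attachment set $S$, and the edges incident with these flaps. We call $S$ \emph{solid} if, for each vertex $u\notin S$ of its cell and each $x\in S$, the cell contains a $u$--$x$ path and a disjoint path between the other two vertices of $S$.

The cell of a solid triple can be contracted to a triangle on $S$. Indeed, after the deletion of any one vertex, two vertices of $S$ are still connected in the cell. So the median of $S$ in the block tree is a block, which the vertices of $S$ reach by disjoint paths. A 2-connected graph has a triangle minor rooted at any three vertices.

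\begin{lemma}\label{lem:prepare}
Let $G$ be given with a decomposition as in Proposition~\ref{prop:TW} and a haven of order greater than $2\alpha+3g+7$. We can efficiently find a set $A$ with $|A|\le\alpha+3g$, a central $g$-frame $N$ of $G-A$, and an embedding of its skeleton in a surface of genus at most $g$, such that all triples are solid and the torso is 3-connected and has face-width at least four.
\end{lemma}

\begin{proof}
Call $(A,N)$ an \emph{$h$-candidate} if $|A|\le\alpha+3(g-h)$, the set $N$ is central in $G-A$, and its torso has genus at most $h$. Direct each edge of the decomposition tree towards the side that contains $\beta(X)$, where $X$ is the adhesion set. The apices and the remaining vertices of the bag at a sink form a $g$-candidate.

Given an $h$-candidate, we perform three steps. If we meet an embedding of the torso of face-width at most three, we move to $A$ at most three vertices whose deletion lowers the genus of every component. We restrict $N$ to the component chosen by the haven, and start again with this $(h-1)$-candidate. This happens at most $g$ times.

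\emph{Step 1.} While the torso is disconnected by a set $X$ that is a triangle or has size at most two, restrict $N$ to $X$ and the component chosen by the haven. Each new torso is a minor of the previous one. Embed the final torso with minimum genus. Its face-width is at least four, so its triangles are contractible. As they do not separate the torso, they bound faces. A $K_4$ with four facial triangles would be the whole torso, so there is no $K_4$. Hence $N$ is an $h$-frame.

\emph{Step 2.} Suppose that a triple $S=\{x,y,z\}$ is not solid, as witnessed by $u$ and $x$. Apply Proposition~\ref{prop:two} to its cell with the order $u,y,x,z$, and add the resulting nodes to $N$. The disk can be drawn in place of the vertex $v_S$, which has degree three. So $N$ remains an $h$-frame, and it remains central by the second observation before Lemma~\ref{lem:core}. Since $u$ has become a node, after at most $n$ repetitions all triples are solid.

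\emph{Step 3.} Replace $N$ by a core of its torso. Every triple of the new set is an old triple with the same cell, and the new skeleton is a minor of the old one. Embed the new skeleton with genus at most $h$. Unless we have to start again, we are done.
\end{proof}

\subsection{From switches to a pinned grid}

Let $L$ be a grid contained in a graph $G$, and let $a\notin V(L)$. An \emph{$a$-switch} is a vertex set together with three distinct \emph{ports} in the first row of $L$, with the following property. For each port $p$ there are two disjoint paths whose inner vertices lie in the set, one from $p$ to $a$ and one between the other two ports.

\begin{lemma}\label{lem:switch}
Let $u=2k^2t$, and let $L$ have at least $t+1$ rows. Suppose that each of $k$ distinct vertices $a_1,\dots,a_k$ has $9u^3$ switches. If all these switches are pairwise disjoint, avoid $L$ and $a_1,\dots,a_k$, and share no port, then $\PP_{k,t}$ is a minor of $G$.
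\end{lemma}

\begin{proof}
An \emph{arch} for $a$ consists of vertices $p<q<r$ of the first row, a $q$--$a$ path, and a disjoint $p$--$r$ path. The inner vertices of these paths avoid $L$, except that the $p$--$r$ path may use one \emph{auxiliary interval} of the first row disjoint from the \emph{span} $[p,r]$.

Fix $a_i$, and associate with each of its switches the interval between its outer ports. If $u$ of these intervals are disjoint, we have $u$ arches without auxiliary intervals. Otherwise $9u^2$ of the intervals share a point, so all their left ends precede all their right ends. By the Erd\H os--Szekeres theorem, $3u$ of them have increasing left ends $p_1,p_2,\dots$ and monotone right ends $r_1,r_2,\dots$. The first three give an arch: join $p_2$ to $a_i$, and go from $p_1$ to $r_1$, along the first row to $r_3$, and back to $p_3$. The next three give another arch, and so on.

In both cases, split the $u$ arches into $b=2k^2$ blocks of $t$ consecutive ones. The \emph{footprint} of a block consists of the convex hull of its spans and the convex hull of its auxiliary intervals. The at most $2b$ intervals obtained for one $a_i$ are disjoint. So, for $i\ne j$, fewer than $4b$ pairs of blocks of $a_i$ and $a_j$ have intersecting footprints. If we choose one block for each $a_i$ at random, the expected number of intersecting pairs is at most $\binom k2\cdot 4/b<1$. Fix a choice with disjoint footprints.

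Let $P$ follow the second row, except that at each chosen span it goes up and takes the $p$--$r$ path of the arch. Extend each $q$--$a_i$ path down to the third row. Divide the columns into $kt$ intervals, each containing one span, and contract the rows $3,\dots,t+1$ along these intervals. Contract $P$ correspondingly, and contract the inner vertices of the paths from the $a_i$ into the third row. We obtain $\PP_{k,t}$, with $P$ as its first row.
\end{proof}

\subsection{The pinch}

The following lemma is the main step of the proof.

\begin{lemma}\label{lem:pinch}
For all $k\ge1$ and $t\ge3$ there is a computable $\theta$ with the following property. Given a $\PP_{k,t}$-minor-free graph $G$ with a haven of order $\theta$, we can efficiently find a central set $B$, all of whose attachment sets have size less than $\theta$, and a $(k-1,\theta)$-pinching of $B$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}, Proposition~\ref{prop:TW} applies to $G$ with numbers $\alpha,g$ that depend only on $k$ and $t$. Put
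\[
\ell=9(2k^2t)^3+g\qquad\text{and}\qquad m=6(k+g)\ell^2+1.
\]
Every size bound below is a computable function of $k$ and $t$ that does not involve $\theta$. We choose $\theta$ large enough for all of them.

Take $A$, $N$, and the embedding from Lemma~\ref{lem:prepare}. Let $\Gamma$ be the torso of $N$ in $G-A$, and let $\beta$ denote its haven. Since facial cycles are induced, each $v_S$ lies in a face of $\Gamma$ bounded by the triangle $S$.

Let $a\in A$. A triple is an \emph{$a$-root} if one of its flaps contains a neighbour of $a$. A node $r$ is an \emph{$a$-root} if it is adjacent to $a$, or if it lies in an attachment set of size at most two of a flap that contains a neighbour of $a$. An \emph{entry} for $a$ is a set of three nodes of one of two types: an $a$-root triple, or an $a$-root node, called the \emph{centre}, with two of its neighbours in $\Gamma$.

Greedily choose a maximal family of disjoint entries $X_j$, each assigned to an apex for which it is an entry, such that
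\begin{itemize}
\item the union $X$ of the entries is free in $\Gamma$,
\item no two centres share a face, and no node lies on the rims of more than three centres, and
\item at most $m$ entries are assigned to each apex.
\end{itemize}
Let $R$ be the set of apices with exactly $m$ entries. We write $r_j$ for the centre of $X_j$, if it has one.

\medskip\noindent\textbf{Claim 1.} $|R|\le k-1$.

\smallskip\noindent\emph{Proof of Claim 1.}
Suppose not. Within this proof, keep only the $s=km$ entries of $k$ apices in $R$. Let $\Omega_j$ consist of $r_j$ and its rim if $X_j$ has a centre, and let $\Omega_j=X_j$ otherwise. Obtain $\Gamma^\circ$ from $\Gamma$ by joining each centre to all vertices of its rim. As no two centres share a face, $\Gamma^\circ$ has genus at most $g$.

\emph{A grid that avoids the rims.}
Put $h=3s+t+2$ and $n'=3s(h+6s)+1$. Take a large grid model in $\Gamma$ from Proposition~\ref{prop:grid}(i), and pass to a large subgrid that avoids $X$. It contains $sg+1$ disjoint horizontal strips with $n'+2$ rows each. A strip has a unique embedding in the sphere. So, if the rim of $r_j$ meets two interior branch sets of a strip whose columns differ by at least two, then the strip and $r_j$ span a non-planar subgraph of $\Gamma^\circ$. For each $j$ this happens in at most $g$ strips.

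In some strip, therefore, each rim meets the interior in at most two consecutive columns. If the strip is long enough, it contains an $n'\times n'$ subgrid that avoids all $\Omega_j$.

Let $|Y|<3s$. The set $X$ meets $\beta(Y)$, because it is free. Each row of the subgrid also meets $\beta(Y)$, because it meets a column of the original grid that avoids $Y$. Thus Proposition~\ref{prop:grid}(ii) applies. After removing the enlarged side, we have a model $L$ of an $(h-1)\times h$ grid that avoids all $\Omega_j$. We also have disjoint paths outside $L$, called \emph{legs}, one from each vertex of $X$, whose last vertices are adjacent to distinct branch sets in the first row of $L$. Let $T_j$ be the vertex set of the three legs of $X_j$. It is connected in $\Gamma$.

\emph{Disjoint pieces.}
Say that distinct $i,j$ \emph{conflict} if $T_i\cup\Omega_i$ meets $T_j\cup\Omega_j$. If the rim of $r_i$ meets $T_j$, then $T_i$ and $T_j$ are adjacent in $\Gamma^\circ$. Contracting all the sets $T_j$ shows that there are at most $3(s+g)$ such pairs. In every other conflict two rims meet. In the subgraph of $\Gamma^\circ$ formed by the edges at the centres, all other vertices have degree at most three. So the intersection graph of the rims has genus at most $g$, and it has at most $3(s+g)$ edges.

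Keep $\ell$ entries of each apex, chosen at random. The expected number of remaining conflicts is at most $6(km+g)\ell^2/m^2<1$. Fix a choice without conflicts.

\emph{Switches.}
Contract $L$ to a vertex $y$. For an entry with a centre, consider $\Gamma^\circ[T_j\cup\Omega_j]$ together with $y$ and the three edges from the legs to $y$. These graphs share only $y$. Discard the at most $g$ entries for which this graph is non-planar.

For a remaining entry with centre $r$, the legs give three internally disjoint $r$--$y$ paths $P_1,P_2,P_3$. Each has an inner vertex $c_i$ on the rim of $r$. Suppose that both arcs of the rim between $c_2$ and $c_3$ meet $P_1$, say in $c$ and $c'$. The edges at $r$ appear in the order of the rim, so the cycles $rcP_1c'r$ and $rc_2P_2yP_3c_3r$ cross at $r$ and meet nowhere else. This is impossible in the plane. Hence an arc of the rim joins $P_2-r$ to $P_3-r$ and avoids $P_1$. The same holds for every permutation of the indices.

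We now return to $G$. Contract the cell of every triple that is not one of our entries to a triangle. Contract each flap with one or two attachments into one of them, choosing a centre if possible. No two centres are adjacent in $\Gamma$, so every centre becomes adjacent to its apex. The resulting minor of $G$ contains all edges of $\Gamma$, except possibly those inside entries that are triples. These edges are not used by $L$, the legs, or the rims.

Contract the branch sets of $L$. For an entry with a centre, $T_j\cup\Omega_j$ is a switch by the argument above. For a triple, $T_j$ and the cell form a switch, because the triple is solid. Lemma~\ref{lem:switch} gives a $\PP_{k,t}$-minor, a contradiction.\hfill$\blacksquare$

\medskip
We next choose the nodes that will be identified with $A\setminus R$. Let $Z_1$ consist of the centres and the nodes that lie on three of their rims. Any three rims share at most $2g+2$ nodes, since otherwise joining the centres to their rims would give a $K_{3,2g+3}$ in the surface. So $|Z_1|$ is bounded. Let $Y_1$ be given by Lemma~\ref{lem:guard} for $X$ and $d=2$.

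In each face of $\Gamma$ that is incident with $Z_1$, choose a vertex of $Z_1$ and join it to all other vertices of the face. Call the resulting embedded graph $\Gamma^+$. An edge $uv$ of $\Gamma-Z_1$ is a \emph{rung} if $uz,vz'\in E(\Gamma^+)$ for two distinct $z,z'\in Z_1$. Choose a maximal family of disjoint rungs whose set $X'$ of ends is free in $\Gamma-Z_1$. Each of them has a neighbour in the connected set $\beta(Z_1\cup X')$. As $\Gamma^+$ has no $K_{3,2g+3}$-minor, at most $2g+2$ of them belong to any pair $z,z'$. So $|X'|$ is bounded. Let $Y_2$ be given by Lemma~\ref{lem:guard} in $\Gamma-Z_1$ for $X'$ and $d=1$.

Put $Z_0=Z_1\cup Y_1\cup Y_2$, and let $N'$ be a core of $\Gamma-Z_0$. By Lemma~\ref{lem:core},
\begin{equation}\label{eq:core}
N'\subseteq D\cup\beta(Z_0\cup D)\qquad\text{whenever }|D|\le2.
\end{equation}

\noindent\textbf{Claim 2.} Let $a\in A\setminus R$. Then $N'$ contains no rung and no $a$-root triple, and every $a$-root node in $N'$ is adjacent to $Z_1$ in $\Gamma^+$.

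\smallskip\noindent\emph{Proof of Claim 2.}
Let $U\subseteq N'$ be a rung or an $a$-root triple, and apply the corresponding instance of Lemma~\ref{lem:guard}. Outcome (i) contradicts the maximality of the chosen family. Outcome (ii) and \eqref{eq:core} give $U\subseteq D$, although $|D|<|U|$.

Now let $r\in N'$ be an $a$-root that shares no face with $Z_1$, and let $U$ consist of $r$ and its neighbours in $\Gamma$. Outcome (i) would give a new entry with centre $r$ that satisfies all three conditions. So $Z_0\cup D$ guards $U$ for some $D$ with $|D|\le2$. Since $r$ has no neighbour in $\beta(Z_0\cup D)$, we may assume $r\notin D$. This contradicts \eqref{eq:core}.\hfill$\blacksquare$

\medskip
Put $B=A\cup Z_0\cup N'$ and $Z=(A\setminus R)\cup Z_0$. Let $G^*$ be obtained from $G-R$ by identifying $Z$ to $*$, and put $N^*=N'\cup\{*\}$.

\medskip\noindent\textbf{Claim 3.} $N^*$ is a $(g+2|Z_0|)$-frame of $G^*$.

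\smallskip\noindent\emph{Proof of Claim 3.}
Start with the embedded skeleton of $N$. Triangulate each face of $\Gamma$ that is incident with $Z_0$ by edges from one of its vertices in $Z_0$. In each of the resulting triangles place a vertex adjacent to its corners, unless some $v_S$ is already there. Then contract every flap of $N'$ in $\Gamma-Z_0$ to a vertex, and identify $Z_0$ to $*$.

The resulting graph $J$ has genus at most $g+2|Z_0|$, and each of its vertices outside $N^*$ has at most three neighbours in $N^*$. By Claim 2, every node of $N'$ that is a root of an apex in $A\setminus R$ is adjacent to $*$ in $J$. In particular $G^*[N^*]\subseteq J$. It therefore suffices to show that the attachment set $S^*$ of each flap $K$ of $N^*$ in $G^*$ is \emph{represented}: it has at most one element, is an edge of $J$, or has a common neighbour in $J-N^*$.

Suppose first that $K$ meets $N$. Then $K\cap N$ is a flap of $N'$ in $\Gamma-Z_0$. It has at most two neighbours in $N'$, so it has a neighbour in $Z_0$ because $\Gamma$ is 3-connected. Its contracted vertex represents $S^*$.

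Otherwise $K$ is a flap of $N$ in $G-A$, with an attachment set $S\subseteq Z_0\cup N'$. If $S^*$ is the image of $S$, it is represented by the skeleton of $N$. In the remaining case $S\subseteq N'$, $S^*=S\cup\{*\}$, and $K$ has a neighbour in $A\setminus R$. By Claim 2, $|S|\le2$ and all vertices of $S$ are adjacent to $*$ in $J$. So we may assume $S=\{u,v\}$.

If one of the two faces of $\Gamma$ at the edge $uv$ is incident with $Z_0$, then a vertex placed in that face represents $S^*$. Assume that neither is, so that both are faces of $\Gamma^+$. Both $u$ and $v$ have neighbours in $Z_1$ in $\Gamma^+$, and $uv$ is not a rung. Hence $\Gamma^+$ has a triangle $uvz$ with $z\in Z_1$. It is contractible, so it separates the surface, and the two faces at $uv$ lie on different sides.

By \eqref{eq:core}, all of $N'\setminus\{u,v\}$ lies on one side. The boundary of the face on the other side contains a $u$--$v$ path whose interior is non-empty and avoids $Z_0\cup N'$. This interior lies in a flap of $N'$ in $\Gamma-Z_0$. As above, the contracted flap is adjacent to $u$, $v$, and $*$.\hfill$\blacksquare$

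\medskip
Thus $(R,Z)$ is the required pinching. Every attachment set of $B$ in $G$ lies in $A\cup Z_0\cup S$ for some $S\subseteq N'$ with $|S|\le3$. The component that the haven of $G$ assigns to this set meets $N'$, so $B$ is central.
\end{proof}

\subsection{Excluding a pinned grid}

We pass from the local to the global structure by the usual balanced separator recursion, which is also used in~\cite{TW}.

\begin{theorem}\label{thm:global}
For all $k\ge1$ and $t\ge3$ there is a computable $c$ such that we can efficiently find a $(k-1,c)$-decomposition of every $\PP_{k,t}$-minor-free graph $G$. Its tree is rooted and has at most $|G|$ vertices, which are subsets $K$ of $V(G)$. The root is $V(G)$. The bag $B_K$ lies in $K\cup\partial K$, its pinching $(R,Z)$ satisfies $\partial K\subseteq R\cup Z$, and the children of $K$ are the components of $G[K]-B_K$.
\end{theorem}

\begin{proof}
Take $\theta$ from Lemma~\ref{lem:pinch} and put $c=25\theta$. We maintain $|\partial K|\le3\theta$. Given $K$, let $G'=G[K\cup\partial K]$, and let $W$ consist of $\partial K$ and one vertex of $K$. The bag will contain $W$, so each bag introduces a new vertex.

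Suppose there is a set $X$ with $|X|<\theta$ such that every component of $G'-X$ contains at most $2|W|/3$ vertices of $W$. The components can then be grouped into two sides with the same bound, so such a set can be found by $3^{|W|}$ minimum cut computations. Put $B_K=Z=W\cup X$ and $R=\emptyset$. Every child has at most $\theta-1+2|W|/3\le3\theta$ neighbours.

Otherwise the components that contain more than $2|W|/3$ vertices of $W$ form a haven of order $\theta$ in $G'$. Let $B$ and $(R,Z)$ be given by Lemma~\ref{lem:pinch}. Since $B$ is central, each flap contains fewer than $|W|/3$ vertices of $W$. Put $B_K=B\cup W$. Every child then has at most $2\theta$ neighbours.

Add to $Z$ all vertices outside $R$ that lie in $W$ or in the attachment set of a flap of $B$ that meets $W$. What remains of these flaps is now attached only to $*$. The new skeleton is a subgraph of the graph obtained from the old one by identifying at most $3|W|$ nodes with $*$. So we have a $(k-1,c)$-pinching in $G'$.

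In both cases $\partial K\subseteq R\cup Z$. The rest of $G$ is therefore attached only to $*$, and the pinching is also a pinching in $G$.
\end{proof}

\subsection{The combinatorial lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
If $\kappa(\mathcal G)\le k$, then $\mathcal G$ excludes some $\PP_{k+1,t}$, and Theorem~\ref{thm:global} applies. For the converse, suppose that $\PP_{k+1,t}$ has a $(k,c)$-decomposition, where $t$ is large in terms of $k$ and $c$.

The rows and columns that avoid a given adhesion set all lie on one side of it. Direct each tree edge towards that side. Let $B$ be the bag at a sink and $(R,Z)$ its pinching. Each flap of $B$, together with its attachments, meets at most $c$ rows and at most $c$ columns. In particular all $a_i$ lie in $B$.

Choose $a_i\notin R$. Among the columns in which it has a neighbour, choose $4c+3$ consecutive ones that avoid $R\cup Z$. Consider a flap that meets the first three rows of the middle $2c+3$ columns. It avoids the last row. Its neighbours in the grid lie in the chosen columns, so there are at most three of them. It has a left and a right neighbour in each of its rows, and a lower neighbour in each of its columns. Hence it is a single vertex, and this vertex lies in the first row.

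The skeleton therefore contains a copy of the first three rows of the middle columns, with each such flap replaced by its vertex $v_S$. Moreover $a_i$, or $*$ if $a_i\in Z$, is adjacent to the whole second row of this copy. This gives a $K_{3,2c+3}$-minor in a graph of genus at most $c$, a contradiction.
\end{proof}

\section{Algorithmic consequences}

We first give the algorithm, then the two reductions, and finally the classes with a sublinear exponent. From now on the weight of a matching is the product of the weights of its edges.

\subsection{Dynamic programming over pinched bags}

A function $\Psi\colon2^S\to\mathbb Q$ \emph{has a parity} if all sets in its support have the same size modulo two. A \emph{matchgate} for $\Psi$ is a weighted plane graph with one dangling edge in its outer face for each element of $S$. We require that $\Psi(U)$ be the total weight of the matchings that cover all its vertices and use exactly the dangling edges in $U$.

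\begin{proposition}[\cite{Val08}; see also \cite{STW,Cur14}]\label{prop:gate}
If $|S|\le3$ and $\Psi$ has a parity, then $\Psi$ has a matchgate of constant size whose weights are obtained from $\Psi$ by constantly many arithmetic operations.
\end{proposition}

\begin{proposition}[\cite{GL,Tes}]\label{prop:genus}
The total weight of the perfect matchings of a graph with rational weights can be computed efficiently, with the genus as the parameter.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Compute $k=\kappa(H)$ and a number $t$ such that $H$ is a minor of $\PP_{k+1,t}$. Take the $(k,c)$-decomposition of Theorem~\ref{thm:global}. By interpolation in $x$, it suffices to compute the total weight of the perfect matchings for rational edge weights.

For a vertex $K$ of the tree and $U\subseteq\partial K$, let $\Phi_K(U)$ be the total weight of the matchings that cover exactly $K\cup U$ and use only edges with an end in $K$. This function has a parity. The answer is $\Phi_{V(G)}(\emptyset)$. We compute the values $\Phi_K(U)$ from the leaves upwards; there are at most $2^cn$ of them.

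Fix $K$ and $U$, and let $(R,Z)$ be the pinching of $B_K$. The \emph{pieces} are the children of $K$ and the edges of $G[B_K]$ with an end in $K$. For an edge $P$, let $\partial P$ be its set of ends. Let $\Phi_P$ be $1$ on $\emptyset$, the weight of $P$ on $\partial P$, and $0$ otherwise. With $B'=(B_K\cap K)\cup U$ we have
\[
\Phi_K(U)=\sum_{(U_P)}\prod_P\Phi_P(U_P),
\]
where the sets $U_P\subseteq\partial P$ range over all ways to partition $B'$.

\emph{The set $R$.}
Each vertex lies in $\partial P$ for at most $n$ pieces. Guess, for each vertex of $R\cap B'$, the piece that covers it. There are at most $n^k$ guesses. Each guess restricts every $\Phi_P$ to a function on the subsets of $\partial P\setminus R$, which still has a parity.

\emph{The set $Z$.}
Put $N'=B_K\setminus(R\cup Z)$. Take a variable $y_z$ for each $z\in Z$, and let
\[
F(y)=\sum_{(U_P)}\prod_P\Big(\Phi_P(U_P)\prod_{z\in U_P\cap Z}y_z\Big),
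\]
where we require only that the sets $U_P\setminus Z$ partition $N'$. We need the coefficient of $\prod_{z\in Z'}y_z$, where $Z'=Z\cap B'$. By inclusion--exclusion it equals
\[
\sum_{T\subseteq Z'}(-1)^{|Z'\setminus T|}\,[\lambda^{|Z'|}]\,F(\lambda\mathbf 1_T).
\]
After interpolation in $\lambda$, it suffices to evaluate $F$ at rational points $y$.

Let $S_P\subseteq N'\cup\{*\}$ be the image of $\partial P\setminus R$, so that $|S_P|\le3$. Map $U_P$ to the subset of $S_P$ that agrees with $U_P$ on $N'$ and contains $*$ exactly if $|U_P\cap Z|$ is odd. Summing the factors of $F$ over the fibres of this map gives a function on $2^{S_P}$ that has a parity. Merge all functions with the same set $S=S_P$ into one function $\Psi_S$ by convolution, using disjoint union on $N'$ and addition modulo two at $*$. Each $\Psi_S$ has a parity, and
\[
F(y)=\sum_{(U_S)}\prod_S\Psi_S(U_S),
\]
where every vertex of $N'$ lies in exactly one set $U_S$ and there is no condition at $*$.

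In all non-zero terms, the number of sets $U_S$ that contain $*$ has the same parity, which is determined by $|N'|$ and the parities of the $\Psi_S$. We may therefore impose this parity as a condition at $*$.

\emph{Counting on the surface.}
The incidence graph between $N'\cup\{*\}$ and the sets $S$ has genus at most $c$, by the definition of a frame. In an embedding of it, replace $*$ by a path with one inner vertex for each incident edge, in the cyclic order of these edges. Each inner vertex demands that an even number of its three edges be used, and the two ends of the path fix the total parity.

Replace the vertices of this path and the sets $S$ by matchgates from Proposition~\ref{prop:gate}. We obtain a weighted graph of genus at most $c$ whose perfect matchings have total weight $F(y)$, and we apply Proposition~\ref{prop:genus}. The entries $\Phi_K(U)$ are weights of sets of matchings in $G$, so bit lengths stay polynomial throughout. Apart from the $n^k$ guesses, every step is efficient.
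\end{proof}

\subsection{The complexity lower bounds}

Parallel edges act as one edge whose weight is the sum of their weights. A path with weights $w,1,w'$ acts as one edge of weight $ww'$. Hence the value of an arithmetic formula can be realised as the weight of an edge by a series--parallel graph of linear size, whose weights are $1$ and the leaves of the formula.

\begin{lemma}\label{lem:sign}
Let $G$ be a multigraph with weights in $\{\pm1,\pm\frac12\}$, and let $A$ be an independent set whose incident edges are simple and have weight $1$. Suppose that $G-A$ is drawn in the plane with $\xi$ crossings, and that no edge crosses itself. Let $\crs(M)$ be the number of crossings between edges of $M$, and let $Q\ge3$ be odd.

There is an unweighted simple graph $G'$ on $O(|G|+(|E(G)|+\xi)\log Q)$ vertices such that $G'-A$ is planar and the number of perfect matchings of $G'$ is congruent modulo $Q$ to the \emph{signed sum}
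\[
\sum_M(-1)^{\crs(M)}\,\mathrm{weight}(M)
\]
over the perfect matchings $M$ of $G$. It is obtained by local replacements near each crossing and near one point of each drawn edge.
\end{lemma}

\begin{proof}
We use the crossover gadget of~\cite{CG}, as in~\cite{CX15}. It is the cycle $1,5,2,3,6,4$ with unit weights, a chord $56$ of weight $-1$, and dangling edges at $1,2,3,4$. Its function is $1$ on $\emptyset$, $\{1,3\}$, and $\{2,4\}$, is $-1$ on $\{1,2,3,4\}$, and is $0$ otherwise.

First replace each drawn edge by a path of length five whose weight is carried by a short uncrossed middle edge. Then replace each crossing by the gadget. Finally, replace each weight by its residue in $\{1,\dots,Q-1\}$, and realise this residue by a formula of size $O(\log Q)$ whose leaves are $1$. Parallel edges are removed by subdividing them twice.
\end{proof}

Let $F$ be a graph, and let $D$ be a graph whose vertex set is partitioned into classes $V_u$ for $u\in V(F)$. A \emph{colourful copy} of $F$ chooses a vertex from each class so that the choices for adjacent vertices of $F$ are adjacent in $D$.

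\begin{lemma}\label{lem:colour}
Let $F$ have $q$ edges and minimum degree at least two. Counting the colourful copies of $F$ reduces efficiently to \PM{} on one $2q$-pinned graph.
\end{lemma}

\begin{proof}
Let $I$ be the set of the $2q$ pairs $i=(u,e)$ in which $u$ is an end of the edge $e$ of $F$. Order the pairs with the same $u$ cyclically, and write $i^+$ for the successor of $i$. Take an apex $a_i$ for each $i\in I$.

For each $i=(u,e)$ and $v\in V_u$, take a gadget $(i,v)$ with the vertices
\[
x=(0,0),\quad p=(1,0),\quad z=(2,0),\quad s=(0,1),\quad s'=(2,1),\quad r=(1,2).
\]
It has the straight edges $xs$, $ss'$, $s'z$, and $pr$, and a second edge $ss'$ that passes above $r$. Its only crossing is between $pr$ and the straight edge $ss'$. Join $r$ to $a_i$.

Place the gadgets side by side on the horizontal axis, with those of the same $i$ consecutive. Below the axis draw the following \emph{links}. Join the vertex $p$ of $(i,v)$ to the vertex $x$ of $(i^+,v)$. For $e=uu'$ and each edge $vv'$ of $D$ between $V_u$ and $V_{u'}$, join the vertices $z$ of $((u,e),v)$ and $((u',e),v')$. The links are drawn so that two of them cross once if their ends interleave, and not at all otherwise. All weights are $1$.

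In a perfect matching, each $a_i$ \emph{selects} one gadget. An unselected gadget uses $pr$. The matchings that use an edge $ss'$ in an unselected gadget therefore cancel in the signed sum. In the other matchings, each unselected gadget uses $xs$, $s'z$, and $pr$, and so meets no link.

If $(i,v)$ is selected, then its vertex $p$ is matched by a link. So $(i^+,v)$ is selected and its vertex $x$ is matched by that link. This forces one of its two edges $ss'$, and then a link at its vertex $z$. Thus the surviving matchings correspond to the colourful copies of $F$, with $2^{2q}$ matchings for each copy. The order of the ends of their links along the axis depends only on $F$, so they all have the same known sign.

Apply Lemma~\ref{lem:sign} with an odd $Q$ just above $|D|^{|F|}$. The resulting count determines the number of colourful copies. The vertical rays above the vertices $r$ cross one edge each, and the replacements can be made away from them. These rays are the required pins.
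\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
The algorithms are given by Theorem~\ref{thm:alg}, and (iii) follows from~\cite{TW} and Lemma~\ref{lem:basic}. For (ii), we reduce from the $\#\mathsf W[1]$-hard problem of counting colourful copies of $K_h$. Enumerate $\mathcal H$ until a graph $H$ with $\kappa(H)\ge h(h-1)$ appears; this can be recognised by Lemma~\ref{lem:basic}(iii). The graph built in Lemma~\ref{lem:colour} is $H$-minor-free by Lemma~\ref{lem:pinned}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sat}]
Write the formula $\varphi$ with conjunctions and negations, and translate these to $ww'$ and $1-w$. We obtain a plane multigraph $D$ with $O(s)$ edges, whose weights are $\pm1$ and variables, and whose perfect matchings have total weight $\varphi(x)$ for every $x\in\{0,1\}^\nu$. Replace each edge $e$ of weight $x_i$ by two parallel edges $e'$ and $e''$, of weights $\frac12$ and $-\frac12$. If the sign of $e''$ is changed exactly when $x_i=1$, the two weights add up to $x_i$.

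Split the variables into $k$ groups of size at most $\lceil\nu/k\rceil$. For the $j$th group take vertices $a_j$ and $b_j$, and for each assignment $\sigma$ to the group take a path $a_jr_\sigma p_\sigma b_j$ with unit weights. A perfect matching of these paths contains the edge $p_\sigma b_j$ for exactly one $\sigma$, and it is determined by that $\sigma$. Put $A=\{a_1,\dots,a_k\}$.

Draw the edges $r_\sigma p_\sigma$ side by side on a horizontal line, with the vertices $b_j$ below and the graph $D$ to the left. For each edge $e$ of weight $x_i$, pull a thin finger out of $e''$, through $D$, and horizontally above the whole line. For each $\sigma$ that sets $x_i=1$, pull a side finger down from it around $r_\sigma$ and $p_\sigma$.

The new edge $e''$ differs from the old one by a closed curve that encloses exactly these vertices. So two disjoint edges cross an odd number of times precisely when they are some $e''$ and an edge $p_\sigma b_j$ such that $\sigma$ sets the variable of $e$ to $1$. For a fixed choice of the $k$ assignments, forming a vector $x$, the signed sum is therefore $\varphi(x)$. The whole signed sum is the number of satisfying assignments.

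The drawing has $O(s^2)$ crossings within $D$ and $O(s^2)$ crossings for each $\sigma$. Lemma~\ref{lem:sign} with $Q=2^\nu+1$ gives a $k$-apex graph on $2^{\nu/k}s^{O(1)}$ vertices, which can be written down within the same time bound. The assumed algorithm processes it in time $2^{(1-\varepsilon/k)\nu}s^{O(1)}$.
\end{proof}

\subsection{Classes with a sublinear exponent}

A \emph{constraint system} consists of variables with finite domains and of functions from the values of some of the variables to a commutative ring. Its \emph{partition function} is the sum, over all assignments, of the product of these functions. The \emph{width} of a function is the binary logarithm of the number of its inputs.

\begin{proposition}[{\cite[Theorem 27]{Gas}}]\label{prop:gas}
If all widths are at most $b$ and their sum is $\Lambda$, then the partition function can be computed with $2^{O(\Lambda/\sqrt{\log(2+\Lambda/b)})}$ operations.
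\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
\emph{The class.}
Let $A\subseteq V(G)$ and $o\in V(G)\setminus A$. Call $(G,A,o)$ \emph{shallow} if edges can be added to $G-A$ to obtain a planar graph in which every vertex of $\partial A$ has distance at most two from $o$.

This property survives the deletion of an edge or of a vertex other than $o$. It also survives the contraction of an edge that does not join $o$ to $A$, where the new vertex belongs to $A$ if an end did. To see this when a vertex $v\notin A$ is deleted or contracted into $A$, contract $v$ in the planar supergraph to a neighbour that is closer to $o$, or delete it if there is none. No distance from $o$ increases, and if $v\in\partial A$, then the neighbours of $v$ end up at distance at most two. The other cases are immediate.

Let $\mathcal Q_k$ consist of the graphs $G$ such that $(G+o,A,o)$ is shallow for a new isolated vertex $o$ and some $A$ with $|A|\le k$. This class is minor-closed and contains all $\PP_{k,t}$. Its members are $k$-apex, whereas $\PP_{k+1,t}$ has $k+1$ disjoint non-planar subgraphs. Hence $\kappa(\mathcal Q_k)=k$.

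\emph{Finding a drawing.}
A property of graphs with a fixed number of roots that is closed under rooted minors can be tested in cubic time~\cite{RS13,RS23}. This applies to the property that a given tuple of vertices extends to a valid set $A$, so we can find $A$ one vertex at a time. It also applies to shallowness, with the roots $A$ and $o$. So we can find the planar supergraph by adding edges outside $A$ as long as shallowness is kept.

Guess which vertices of $A$ are matched to each other, delete them, and delete all edges inside $A$. Let $a_1,\dots,a_h$ be the remaining apices. We may assume that the number of vertices is even. Embed the planar supergraph, take a small disk around $o$, and place the apices consecutively on its boundary.

Draw each apex edge $e=a_iv$ from $v$ alongside a breadth-first search tree to this disk, and then as a chord to $a_i$. If the tree path has an inner vertex, the edge goes around it. The apex edges can be nested so that they do not cross outside the disk. Remove $o$ and the added edges. In the resulting drawing, the set $C(e)$ of non-apex edges that cross $e$ has a common end, and each of them crosses $e$ once.

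\emph{The constraint systems.}
Let $M$ be a perfect matching and $e_i$ its edge at $a_i$. Since $M$ contains at most one edge of each $C(e_i)$,
\[
(-1)^{\crs(M)}=\epsilon(e_1,\dots,e_h)\prod_{i=1}^h\Big(1-2\sum_{f\in C(e_i)}[f\in M]\Big).
\]
Here the sign $\epsilon$ depends only on the order in which the $e_i$ enter the disk. Put $\Sigma(F)=\sum_{M\supseteq F}(-1)^{\crs(M)}$. Multiplying the identity by $(-1)^{\crs(M)}$ and summing shows that the number of perfect matchings is
\begin{equation}\label{eq:expand}
\sum_{e_1,\dots,e_h}\epsilon(e_1,\dots,e_h)\sum_{I\subseteq\{1,\dots,h\}}(-2)^{|I|}
\sum_{(f_i\in C(e_i))_{i\in I}}\Sigma\big(\{e_1,\dots,e_h\}\cup\{f_i:i\in I\}\big).
\end{equation}

By a theorem of Tesler~\cite{Tes}, we can compute a skew-symmetric signing $T$ of the adjacency matrix such that the term of each $M$ in $\Pf T$ is $(-1)^{\crs(M)}$, up to one global sign. That sign is harmless, since \eqref{eq:expand} is non-negative. For $F=\{u_1v_1,\dots,u_jv_j\}$, the value $\Sigma(F)$ is then $\prod_iT_{u_iv_i}$ times
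\begin{equation}\label{eq:jacobi}
\frac{\partial^j\Pf T}{\partial T_{u_1v_1}\cdots\partial T_{u_jv_j}}
=\Pf T\cdot\Pf\big((-T^{-1})[u_1,v_1,\dots,u_j,v_j]\big).
\end{equation}
This is Jacobi's identity for Pfaffians, used as in Kenyon's formula for local dimer statistics~\cite{Ken}. Both sides vanish if a vertex is repeated. If $T$ is singular, we evaluate \eqref{eq:jacobi} at invertible matrices $T+\lambda T_0$, for a fixed invertible skew-symmetric $T_0$, and interpolate the total at $\lambda=0$.

In \eqref{eq:expand}, fix the order of the $e_i$, the set $I$, and the partition of $I$ that records which $f_i$ are equal. The order, the conditions $f_i\in C(e_i)$, and the equalities are expressed by $O(k)$ binary constraints. We list one edge for each part of the partition. Different parts need no inequality constraints, because \eqref{eq:jacobi} vanishes on repeated edges.

The small Pfaffian in \eqref{eq:jacobi} has order at most $4k$. Each of its terms is a product of at most $2k$ entries, and each entry depends on at most two of the chosen edges. So we need $O_k(n^{O(1)})$ partition functions, each with $O(k)$ constraints of width $O(\log n)$. After clearing denominators we may compute modulo an integer with $O_k(n^{O(1)})$ bits. Proposition~\ref{prop:gas} gives the exponent $O(k/\sqrt{\log k})$.
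\end{proof}

\section{Conclusion}

The parameter $\kappa$ is the exact number of apices that cannot be removed by identification. It is finite exactly on the tractable side of the dichotomy of~\cite{TW}, and, unless $\mathsf{FPT}=\#\mathsf W[1]$, it is bounded exactly where \PM{} is fixed-parameter tractable. Among the classes with $\kappa=k$, the largest exponent is $k+O(1)$, and it is at least $k$ under the assumption on formulas made above. The smallest is governed by counting problems with $\Theta(k)$ binary constraints, by Lemma~\ref{lem:colour} and the proof of Theorem~\ref{thm:sub}.

We have not determined the exponent of each individual class between these extremes. Our reductions suggest that it depends on how far from the boundary of a grid each apex can attach. A version of Theorem~\ref{thm:structure} for grids pinned at deeper rows would be a first step. We have also made no attempt to optimise the function $f$ or the constant $c_0$ in Theorem~\ref{thm:alg}.

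\begin{thebibliography}{99}\small
\bibitem{BM} T.~B\"ohme and B.~Mohar. Labeled $K_{2,t}$ minors in plane graphs. \emph{J. Combin. Theory Ser. B} 84 (2002).
\bibitem{CG} J.-Y.~Cai and A.~Gorenstein. Matchgates revisited. \emph{Theory Comput.} 10 (2014).
\bibitem{Cur14} R.~Curticapean. Counting perfect matchings in graphs that exclude a single-crossing minor. arXiv:1406.4056.
\bibitem{Cur16} R.~Curticapean. Counting matchings with $k$ unmatched vertices in planar graphs. ESA 2016. arXiv:1607.08192.
\bibitem{CX15} R.~Curticapean and M.~Xia. Parameterizing the permanent: genus, apices, minors, evaluation mod $2^k$. FOCS 2015. arXiv:1511.02321.
\bibitem{CX22} R.~Curticapean and M.~Xia. Parameterizing the permanent: hardness for $K_8$-minor-free graphs. arXiv:2108.12879.
\bibitem{CDL} M.~Cygan et al. On problems as hard as CNF-SAT. \emph{ACM Trans. Algorithms} 12 (2016).
\bibitem{book} M.~Cygan et al. \emph{Parameterized Algorithms}. Springer, 2015.
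\bibitem{DT} Z.~Dvo\v r\'ak and R.~Thomas. List-coloring apex-minor-free graphs. arXiv:1401.1399.
\bibitem{EV} D.~Eppstein and V.~V.~Vazirani. NC algorithms for computing a perfect matching, the number of perfect matchings, and a maximum flow in one-crossing-minor-free graphs. SPAA 2019.
\bibitem{FKS} S.~Fiorini, S.~Kober, M.~T.~Seweryn, A.~Shantanam, and Y.~Yuditsky. Face covers and rooted minors in bounded genus graphs. arXiv:2503.09230.
\bibitem{GL} A.~Galluccio and M.~Loebl. On the theory of Pfaffian orientations. I. \emph{Electron. J. Combin.} 6 (1999).
\bibitem{Gas} S.~Gaspers. A refutation of \#ETH via Ring CSPs, and its algorithmic consequences. arXiv:2612.34699.
\bibitem{GSW} M.~Gorsky, M.~T.~Seweryn, and S.~Wiederrecht. Polynomial bounds for the Graph Minor Structure Theorem. arXiv:2504.02532.
\bibitem{Kas} P.~W.~Kasteleyn. Graph theory and crystal physics. In \emph{Graph Theory and Theoretical Physics}. Academic Press, 1967.
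\bibitem{KTW} K.~Kawarabayashi, R.~Thomas, and P.~Wollan. A new proof of the flat wall theorem. \emph{J. Combin. Theory Ser. B} 129 (2018).
\bibitem{Ken} R.~Kenyon. Local statistics of lattice dimers. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 33 (1997).
\bibitem{MSW} D.~Marx, P.~Seymour, and P.~Wollan. Rooted grid minors. \emph{J. Combin. Theory Ser. B} 122 (2017). arXiv:1307.8138.
\bibitem{MIT} MIT Hardness Group, J.~Brunner, E.~D.~Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li, and J.~Lynch. ETH is dead, long live SH. arXiv:2611.02650.
\bibitem{Moh} B.~Mohar. A linear time algorithm for embedding graphs in an arbitrary surface. \emph{SIAM J. Discrete Math.} 12 (1999).
\bibitem{MT} B.~Mohar and C.~Thomassen. \emph{Graphs on Surfaces}. Johns Hopkins University Press, 2001.
\bibitem{MPTW} L.~Morelle, E.~Protopapas, D.~M.~Thilikos, and S.~Wiederrecht. Excluding pinched spheres. arXiv:2506.14421.
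\bibitem{RS13} N.~Robertson and P.~D.~Seymour. Graph minors. XIII. The disjoint paths problem. \emph{J. Combin. Theory Ser. B} 63 (1995).
\bibitem{RS23} N.~Robertson and P.~D.~Seymour. Graph minors. XXIII. Nash-Williams' immersion conjecture. \emph{J. Combin. Theory Ser. B} 100 (2010).
\bibitem{RST} N.~Robertson, P.~D.~Seymour, and R.~Thomas. Quickly excluding a planar graph. \emph{J. Combin. Theory Ser. B} 62 (1994).
\bibitem{STW} S.~Straub, T.~Thierauf, and F.~Wagner. Counting the number of perfect matchings in $K_5$-free graphs. CCC 2014.
\bibitem{Tes} G.~Tesler. Matchings in graphs on non-orientable surfaces. \emph{J. Combin. Theory Ser. B} 78 (2000).
\bibitem{TW} D.~M.~Thilikos and S.~Wiederrecht. Killing a vortex. \emph{J. ACM} 71 (2024). arXiv:2207.04923.
\bibitem{Val79} L.~G.~Valiant. The complexity of computing the permanent. \emph{Theoret. Comput. Sci.} 8 (1979).
\bibitem{Val08} L.~G.~Valiant. Holographic algorithms. \emph{SIAM J. Comput.} 37 (2008).
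\end{thebibliography}

\end{document}
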